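# The Exact Complexity of Counting Constraints in Flat Array Fragments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alberti, Ghilardi and Pagani proved that satisfiability is decidable for flat array formulae with cardinality constraints. We show that the problem is complete for the doubly exponential analogue of $\mathrm{NP}^{\mathrm{PP}}$. With quantifier-free matrices it is complete for the singly exponential analogue, and if moreover the number of arrays is bounded it is $\mathrm{NP}^{\mathrm{PP}}$-complete. We also allow nested counting terms in the matrices, and prove that each level of nesting costs exactly one exponential. It follows that Presburger arithmetic with unary counting quantifiers is Tower-complete, so it has no elementary decision procedure.

## 1 Introduction

Verification conditions often have to say how many objects have a given property; the threshold guards of fault-tolerant protocols are a typical case. For uninterpreted sets, quantifier-free constraints of this kind are in NP [14]. For sets defined in Presburger arithmetic one can use unary counting quantifiers, which are eliminable [5, 22]. Alberti, Ghilardi and Pagani [1, 2] combined such quantifiers with arrays. Their main theorem says that satisfiability of *E-flat* formulae is decidable. They also obtain an NP bound for *simple* formulae, where the counted index occurs only as the argument of an array.

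Their general procedure, needed for terms such as $\sharp\{x\mid a(x)\le x\}$, goes through several exponential blow-ups and is not accompanied in [1] by an explicit bound. Its last step calls a decision procedure for Presburger arithmetic with counting, a theory whose own complexity has been open: Chistikov, Haase and Mansutti [7] ask whether it is elementary.

We settle both matters. We give matching upper and lower bounds for the whole E-flat fragment, for its natural restrictions, and for an extension in which the array-free part may contain nested counting terms. The question of [7] has a negative answer.

There are two main ingredients. For the upper bounds, we show that a satisfiable formula has a model in which the truth values of the counted formulae at all $N$ indices are determined by a description of length polynomial in $\log N$ and in the formula. This is proved by a sample compression argument. For the lower bounds, we show that one level of counting turns multiplication by numbers up to $M$ into multiplication by numbers up to $\mathrm{lcm}(1,\dots,M)$.

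Section 2 fixes the syntax and states the classification. Sections 3 and 4 prove the upper and lower bounds, and Section 5 discusses related work. The Appendix proves the quantitative forms of known tools that we need.

## 2 Preliminaries

We use the language of [1], interpreted over $\mathbb Z$. Terms are built from numerals, variables and parameters by $+$, $-$, array reads $a(t)$ and counting terms $\sharp\{x\mid\phi\}$. Atoms are $t<t'$, $t=t'$ and $t\equiv_c t'$. Formulae are built by $\wedge,\neg,\exists$, with the usual abbreviations. Numerals and moduli are written in binary.

A distinguished parameter $N\ge 0$ is the length of the arrays, which are zero outside $[0,N)$. The term $\sharp\{x\mid\phi\}$ denotes the number of $x\in[0,N)$ satisfying $\phi$. Boldface letters are tuples, and $\|\cdot\|$ is the maximum norm.

### 2.1 Flat formulae

A *constraint formula* is a formula without arrays. Its *counting depth* is the nesting depth of $\sharp$, and it is *arithmetic* if this depth is $0$. The *quantifier rank* is the nesting depth of quantifiers. The *block depth* is the nesting depth of maximal blocks $\exists u_1\cdots\exists u_s$.

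A *$d$-basic* formula results from a constraint formula of counting depth at most $d$ by substituting, without capture, reads $a(y)$ for some free variables, where $y$ is a variable.

**Definition 1.** A *$d$-E-flat* formula has the form
$$\exists\mathbf z.\ \alpha\wedge\sharp\{x\mid\beta_1\}=z_1\wedge\dots\wedge\sharp\{x\mid\beta_K\}=z_K,$$
where the *matrices* $\alpha,\beta_1,\dots,\beta_K$ are $d$-basic and $x$ does not occur in $\alpha$.

For $d=0$ these are the E-flat formulae of [1]. The *flat* formulae of [1] arise from $0$-basic ones by repeatedly substituting terms $\sharp\{x\mid\beta\}$, with $\beta$ $0$-basic, for free variables. Naming the counting terms turns a flat formula into an E-flat one in polynomial time.

### 2.2 The classification

Put $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. Let $\mathcal C_k$ be the class of languages accepted in nondeterministic time $\exp_k(n^{O(1)})$ with a $\#\mathrm P$ oracle, where queries may be as long as the running time. Thus $\mathcal C_0=\mathrm{NP}^{\mathrm{PP}}$ and $\mathcal C_1=\mathrm{NEXP}^{\mathrm{PP}}$. The class $\mathcal C_k$ lies between nondeterministic time and deterministic space $\exp_k(n^{O(1)})$. Completeness for $\mathcal C_k$ refers to polynomial-time many-one reductions.

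Tower is the class of problems solvable in time $\exp_{e(n)}(1)$ for some elementary function $e$. Completeness for Tower refers to elementary reductions [20].

**Theorem 1.** *For each class of formulae below, satisfiability is complete for the class on the right. "Bounded" means at most a fixed constant, which may be zero.*

| | Formulae | Complexity |
|---|---|---|
| (i) | E-flat, boundedly many arrays, matrices of bounded quantifier rank | $\mathcal C_0$ |
| (ii) | E-flat, matrices of bounded block depth | $\mathcal C_1$ |
| (iii) | all E-flat formulae | $\mathcal C_2$ |
| (iv) | $d$-E-flat, for fixed $d\ge0$ | $\mathcal C_{d+2}$ |
| (v) | $d$-E-flat, with $d$ unrestricted | Tower |

*Items (i)–(iii) also hold for flat formulae. Except in (ii), hardness holds without arrays.*

In cases (i)–(iv) we call the index $k$ of $\mathcal C_k$ the *level* of the class of formulae.

### 2.3 Frames and circuits

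A *frame* on $\mathbb Z^v$ is a triple $\mathcal F=(F,B,P)$, where $F$ is a finite set of homogeneous integer linear forms, and the *bound* $B$ and the *period* $P$ are positive integers. A *cell* is a nonempty set obtained by fixing all coordinates modulo $P$ and imposing, for each $f\in F$, one of the conditions
$$f\le -B-1,\qquad f=b\ \ (|b|\le B),\qquad f\ge B+1 .$$
A relation *respects* $\mathcal F$ if it is a union of cells.

The frame has *size* (at most) $\mu\ge2$ if $v,|F|\le\mu$ and if $B$, $P$ and all coefficients are at most $2^\mu$ in absolute value. It then has $2^{O(\mu^2)}$ cells. Finitely many frames have a common refinement whose size is the sum of their sizes.

A *quantified circuit* is a Boolean circuit preceded by alternating blocks of quantifiers over some of its inputs.

The next four lemmas are proved in the Appendix. The frames they provide are computable in time polynomial in the stated size bounds.

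**Lemma 1.** *Let $\mathcal F$ be a frame of size $\mu$ on $(\mathbf u,\mathbf y)$, where $\mathbf u$ has length $s\ge1$. There is a frame of size $\mu^{O(s)}$ on $\mathbf y$ that is respected by $\exists\mathbf u\,R$ for every $R$ respecting $\mathcal F$. Whenever $\exists\mathbf u\,R(\mathbf u,\mathbf y)$ holds, it has a witness of norm at most $2^{\mu^{O(1)}}(1+\|\mathbf y\|)$.*

**Lemma 2.** *Let $\mathcal F$ be a frame of size $\mu$ on $(x,\mathbf y)$, with $N$ among $\mathbf y$. For a cell $E$ put $n_E(\mathbf y)=\sharp\{x\mid(x,\mathbf y)\in E\}$.*

*(a) There is a frame $\mathcal G$ on $\mathbf y$, with period $Q$, on each cell of which every $Q\,n_E$ is an integer affine function. The coefficients of these functions, and the coefficients, bound and period of $\mathcal G$, are at most $2^{\mu^{O(1)}}$ in absolute value.*

*(b) There is a frame of size $2^{\mu^{O(1)}}$ that is respected by $z=\sharp\{x\mid R\}$ for every $R$ respecting $\mathcal F$.*

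**Lemma 3.** *Let $\psi$ be a constraint formula of length $n$ that obeys the restriction on matrices of a class of level $k$.*

*(a) $\psi$ respects a frame of size $\exp_k(n^{O(1)})$.*

*(b) For $\lambda\le\exp_k(n^{O(1)})$, one can construct in time $\exp_k(n^{O(1)})$ a quantified circuit deciding $\psi$ on $\lambda$-bit arguments. It has $O(1)$ blocks if $k\le1$, and $O(n)$ blocks otherwise.*

*For $k=d+2$ with $d\le n$, the implied constants do not depend on $d$.*

**Lemma 4.** *The number of satisfying assignments of a quantified circuit of size $m$ with $q$ blocks can be computed in deterministic time $m^{O(q+1)}$ with a $\#\mathrm P$ oracle.*

## 3 Satisfiability for flat formulae: upper bounds

As in [1], we first remove reads $a(y)$ at variables other than the counted one. Replace $a(y)$ by a fresh variable $u$, add the constraint $\sharp\{x\mid x=y\wedge a(x)\ne u\}=z'$ for a fresh $z'$, and conjoin $z'=0\wedge(0\le y<N\vee u=0)$ to $\alpha$. This preserves satisfiability and membership in each of our classes. We also conjoin $N\ge0$ to $\alpha$. We are left with
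$$\alpha(\mathbf y)\wedge\bigwedge_{l=1}^K\sharp\{x\mid\beta_l(x,\mathbf a(x),\mathbf y)\}=z_l,\tag{1}$$
where $\mathbf y$ lists all free variables and parameters, including $N$ and $\mathbf z$. Let $n$ be the length of (1).

For $\sigma\in\{0,1\}^K$ put
$$\theta(x,\sigma,\mathbf y):=\exists\mathbf u\bigwedge_{l=1}^K\big(\sigma_l=1\leftrightarrow\beta_l(x,\mathbf u,\mathbf y)\big).$$
Given $\mathbf y$, let $S(x)$ be the set of those $\sigma$ for which $\theta(x,\sigma,\mathbf y)$ holds. A *selection* on $I\subseteq[0,N)$ is a map $p$ with $p(x)\in S(x)$ for all $x\in I$. Its *sum* is the vector $\sum_{x\in I}p(x)$.

Array values at different indices can be chosen independently. Hence $\mathbf y$ extends to a model of (1) if and only if
$$\alpha(\mathbf y)\text{ holds and some selection on }[0,N)\text{ has sum }\mathbf z.\tag{2}$$

We first bound $\mathbf y$.

**Lemma 5.** *If a formula (1) from a class of level $k$ is satisfiable, then (2) holds for some $\mathbf y$ with $\exp_k(n^{O(1)})$ bits.*

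*Proof.* Apply Lemma 3(a) to the formulae $\beta_l(x,\mathbf u,\mathbf y)$, take a common refinement, and project away $\mathbf u$ by Lemma 1. We obtain a single frame $\mathcal F$ on $(x,\mathbf y)$ respected by all the relations $\theta(\cdot,\sigma,\cdot)$. It has size $\mu=\exp_k(n^{O(1)})$; for $k=0$ this uses the bound on the number of arrays. We may assume that $\mu\ge n$ and that $\alpha$ also respects a frame of size $\mu$.

Let $\mathbf y^*$ satisfy (2). Let $C$ be its cell in the common refinement of the frame of $\alpha$ and the frame $\mathcal G$ of Lemma 2, whose period $Q'$ is the product of the two periods. Write $\mathbf y=Q'\mathbf w+\mathbf r$, where $\mathbf r$ is the residue of $\mathbf y^*$ modulo $Q'$.

Introduce an unknown $v_{E,\sigma}$ for each cell $E$ of $\mathcal F$ and each $\sigma$ such that $\theta(\cdot,\sigma,\cdot)$ holds on $E$. Consider the system in $\mathbf w$ and the $v_{E,\sigma}$ formed by the inequalities defining $C$ and by
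$$v_{E,\sigma}\ge0,\qquad\sum_\sigma v_{E,\sigma}=n_E(\mathbf y)\ \text{ for each }E,\qquad\sum_{E,\sigma}v_{E,\sigma}\,\sigma=\mathbf z.\tag{3}$$
Here $n_E$ stands for its affine expression on $C$. As a function of $\mathbf w$ it has integer coefficients, because $Q$ divides $Q'$ and $n_E(\mathbf y^*)$ is an integer.

The system has an integer solution: take $\mathbf y^*$, and let $v_{E,\sigma}$ count the indices in $E$ at which the selection takes the value $\sigma$. Conversely, every integer solution yields (2). Indeed $\alpha$ holds throughout $C$, and the $n_E(\mathbf y)$ indices in $E$ can be labelled according to the numbers $v_{E,\sigma}$.

Write the system as $A\xi\le b$. The number $D$ of unknowns and the largest absolute value $H$ of an entry are both at most $2^{\mu^{O(1)}}$. Delete from $[A\ b]$ the columns of $\mathbf w$ and $b$, at most $\mu+1$ in number, and the $2K$ rows coming from the last equation of (3). Up to sign and repetition, the remaining rows are zero vectors, unit vectors, and indicator vectors of pairwise disjoint sets. They form a totally unimodular matrix.

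Laplace expansion along the deleted rows and columns therefore bounds every subdeterminant of $[A\ b]$ by
$$\Delta=((D+1)H)^{\mu+1+2K}\le2^{\mu^{O(1)}}.$$
A solvable integer system whose augmented matrix has subdeterminants bounded by $\Delta$ has a solution of norm at most $(D+1)\Delta$ [21, Theorem 17.1]. ⊣

We can now afford to guess $\mathbf y$, but not a selection, nor the numbers $v_{E,\sigma}$. For simple formulae, [1] shows that polynomially many vectors $\sigma$ suffice. This fails here: if $\beta_l$ says that the $l$-th prime divides $x$, all $2^K$ vectors occur once $N$ is large. The next lemma provides a different kind of certificate.

**Lemma 6.** *Let $S(x)=\{\sigma\in\{0,1\}^K\mid\Theta(x,\sigma)\}$ for $x\in[0,N)$, where $\Theta$ is a quantified circuit of size $m$ with $q$ blocks, $K\le m$ and $N\le2^m$. Given $\mathbf z\in[0,N]^K$, the existence of a selection on $[0,N)$ with sum $\mathbf z$ can be decided in nondeterministic time $m^{O(q+1)}$ with a $\#\mathrm P$ oracle.*

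*Proof.* Fix an order on $\{0,1\}^K$, and compare two selections on $I$ at the first index where they differ. Call a selection *least* if no smaller selection on the same set has the same sum. We use two properties.

- There are at most $(|I|+1)^K$ least selections on $I$, since there is at most one for each sum.
- Every restriction of a least selection is least. Otherwise, replacing the restriction by a smaller selection with the same sum would decrease the whole selection and preserve its sum.

*A predictor.* Choose $r=O(K^2)$ with $K\log_{5/4}(r+1)\le r/4$. A *hint* $h$ consists of a position $i\in\{1,\dots,r\}$, indices $x_j\in[0,N)$ for the positions $j\ne i$, and labels $\sigma^j\in\{0,1\}^K$ for $j<i$. It has $m^{O(1)}$ bits.

Given $h$ and $x$, put $x_i=x$. Let $V$ be the set of least selections $p$ on $\{x_1,\dots,x_r\}$ with $p(x_j)=\sigma^j$ for all $j<i$. Let $c_{l,b}$ be the number of $p\in V$ such that the $l$-th bit of $p(x)$ is $b$.

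Membership in $V$ is in coNP relative to $\Theta$. Stockmeyer's theorem [23], which relativizes, says that a $\#\mathrm P$ function can be approximated within a factor $2$ in deterministic polynomial time with a $\Sigma_2^p$ oracle. So numbers $\tilde c_{l,b}$ with $c_{l,b}/2\le\tilde c_{l,b}\le2c_{l,b}$ are computable at a fixed level of the polynomial hierarchy relative to $\Theta$. Let the $l$-th bit of $\mathrm{pred}_h(x)$ be the value $b$ with the larger $\tilde c_{l,b}$, and $0$ in case of a tie.

*The predictor makes few mistakes.* Suppose that a selection on $[0,N)$ with sum $\mathbf z$ exists, and let $p^*$ be the least one. Take any tuple $x_1,\dots,x_r$ of indices. For $1\le i\le r+1$, let $V_i$ be the set of least selections on $\{x_1,\dots,x_r\}$ that agree with $p^*$ at $x_1,\dots,x_{i-1}$. The two properties give $|V_1|\le(r+1)^K$ and $V_{r+1}\ne\emptyset$.

Predict $p^*(x_i)$ from the hint made of $i$, the other indices, and the true labels $p^*(x_j)$ for $j<i$. Then $V=V_i$. If bit $l$ is predicted wrongly and its true value is $b$, we have
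$$c_{l,b}\le2\tilde c_{l,b}\le2\tilde c_{l,1-b}\le4c_{l,1-b},$$
so $|V_{i+1}|\le c_{l,b}\le\frac45|V_i|$. By the choice of $r$, at most $r/4$ positions are predicted wrongly.

*A majority makes no mistakes.* Let $\mathcal D$ be any distribution on $[0,N)$. Draw $x_1,\dots,x_r$ independently from $\mathcal D$, and draw $i$ uniformly. The prediction at $x_i$ is wrong with probability at most $1/4$, and the hint is independent of $x_i$. Hence some fixed hint $h$ satisfies
$$\Pr_{x\sim\mathcal D}[\mathrm{pred}_h(x)\ne p^*(x)]\le1/4 .$$
By the minimax theorem, there is a distribution on hints under which each individual $x$ is predicted wrongly with probability at most $1/4$.

Draw $t=8m+1$ hints independently from this distribution. By Hoeffding's inequality, the probability that at least half of them err at a given $x$ is at most $e^{-t/8}<2^{-m}$. So there are hints $h_1,\dots,h_t$ such that the bitwise majority of the $\mathrm{pred}_{h_j}(x)$ equals $p^*(x)$ for every $x\in[0,N)$.

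*The algorithm.* Guess $t$ hints, and let $\hat p(x)$ be the bitwise majority of their predictions. Accept if
$$\sharp\{x\mid\hat p(x)\in S(x)\}=N\quad\text{and}\quad\sharp\{x\mid\hat p(x)_l=1\}=z_l\ \text{ for }l=1,\dots,K .$$
These tests say exactly that $\hat p$ is a selection with sum $\mathbf z$. We have shown that some guess passes them if such a selection exists.

Each counted predicate lies at a fixed level of the polynomial hierarchy relative to $\Theta$. Guessing the answers to the queries to $\Theta$ and verifying them in parallel turns it into a quantified circuit of size $m^{O(1)}$ with $q+O(1)$ blocks. Lemma 4 computes the counts. ⊣

**Theorem 2.** *The upper bounds of Theorem 1 hold.*

*Proof.* At level $k$, guess $\mathbf y$ within the bound of Lemma 5. Both $\alpha$ and $\theta$ obey the restriction on matrices, with a larger constant if $k\le1$. Lemma 3(b) turns them into quantified circuits of size $m=\exp_k(n^{O(1)})$. Check (2) by Lemmas 4 and 6. This takes time $m^{O(1)}$ for $k\le1$ and $m^{O(n)}$ for $k\ge2$, which is $\exp_k(n^{O(1)})$ in both cases.

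In case (v) we may take $d\le n$, and all estimates are uniform in $d$. Removing the nondeterminism and the oracle costs one more exponential, so the problem is in Tower. ⊣

## 4 Matching lower bounds

### 4.1 Quantifier-free matrices without arrays

Given a Boolean formula $\varphi(U,V)$, it is $\mathrm{NP}^{\mathrm{PP}}$-complete to decide whether, for some assignment to $U$, more than half of the assignments to $V$ satisfy $\varphi$ [16].

Let $p_j$ be the $j$-th prime. Obtain $\varphi'$ by replacing $U_i$ with $y_i>0$ and $V_j$ with $x\equiv_{p_j}1$. Put $\gamma:=\bigwedge_j(x\equiv_{p_j}0\vee x\equiv_{p_j}1)$, and consider the flat formula
$$N>0\ \wedge\ \bigwedge_jN\equiv_{p_j}0\ \wedge\ \sharp\{x\mid\gamma\wedge\varphi'\}>\sharp\{x\mid\gamma\wedge\neg\varphi'\}.$$
By the Chinese remainder theorem, all assignments to $V$ are represented by the same positive number of indices. So the formula is satisfiable exactly for the positive instances. This proves hardness in (i).

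### 4.2 Counting computations by residues

The other reductions share one encoding. By Torán's theorem [25], every language in $\mathrm{NP}^{\mathrm{PP}}$ has the form "for some $U$, more than half of the $V$ satisfy a polynomial-time predicate", with $U$ and $V$ of polynomial length.

By padding, for each $\mathcal L\in\mathcal C_k$ there is a deterministic one-tape machine with the following properties. Its one-way infinite tape has three tracks, initially holding the input $w$ and two infinite bit sequences $U$ and $V$. It always halts within $\exp_k(|w|^{O(1)})$ steps. Finally,
$$w\in\mathcal L\iff\text{for some }U,\ \Pr_V[\text{the machine accepts}]>1/2 .$$
For $\mathcal L$ in Tower the same holds with time bound $\exp_{e(|w|)}(1)$, using a machine that ignores $U$ and $V$.

We assume that the head starts and halts on cell $0$, never moves to the left of it, and that halting configurations repeat forever. Number the possible contents of a cell, including the state if the head is there, by $0,\dots,g-1$.

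The *$T$-tableau* lists the content of cell $j$ at time $t$, for $(t,j)\in[0,T)^2$. At time $t$ the head is at a position at most $t$. Hence entry $(t+1,j)$ is determined by a fixed rule from those of the entries $(t,j-1)$, $(t,j)$, $(t,j+1)$ that exist.

Fix $M$, and let $T,N',h_1,h_2,y$ be unknowns. Say that $c$ *serves* $(t,j)\in[0,T)^2$ if $c$ is a prime in $[T,M]$, $h_1\bmod c=t$ and $h_2\bmod c=j$. Let $\mathrm{Acc}(x)$ be the conjunction of the following conditions.

1. For every serving prime $c$ we have $x\bmod c<g$, and primes serving the same position give the same residue of $x$.
2. If $c$ serves $(0,j)$, then $x\bmod c$ is a possible initial content of cell $j$ on input $w$, and its $U$-bit equals $y\bmod c$.
3. The residues of $x$ at primes serving a position and its predecessors obey the rule.
4. If $c$ serves $(T-1,0)$, then $x\bmod c$ carries the accepting state.

Define $\mathrm{Rej}(x)$ in the same way, with "does not carry" in condition 4.

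Both predicates have the form $\forall c_1,\dots,c_4\in[0,M]\ A$. Here $A$ is a Boolean combination, of size polynomial in $|w|$, of primality tests on the $c_i$ and of linear conditions on $T$, the $c_i$, and the residues of $x,y,h_1,h_2$ modulo the $c_i$.

Let $\mathcal S_M(w)$ be the following system:

- (a) $N'>0$, $\ g\le T\le M$, and $0\le h_1,h_2,y<N'$;
- (b) every $c\in[1,M]$ divides $N'$;
- (c) every position in $[0,T)^2$ is served by some prime;
- (d) more of the $x\in[0,N')$ satisfy $\mathrm{Acc}$ than satisfy $\mathrm{Rej}$.

We shall use the inequality
$$\mathrm{lcm}(1,\dots,M)\ge2^M\qquad(M\ge7)\tag{4}$$
of Nair [18]. Each prime contributes a factor at most $M$ to the left side, so there are at least $M/\log_2M$ primes up to $M$.

**Lemma 7.** *If $\mathcal S_M(w)$ is solvable, then $w\in\mathcal L$. The converse holds if $M\ge4T_0^4$, where $T_0\ge g$ exceeds the running time on $w$.*

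*Proof.* Assume (a)–(c). If the residues of $y$ at the primes serving some $(0,j)$ are not all equal to one bit $U_j$, then $\mathrm{Acc}$ and $\mathrm{Rej}$ are empty, and (d) fails.

Otherwise $y$ determines the first $T$ bits of $U$. The numbers satisfying $\mathrm{Acc}$ or $\mathrm{Rej}$ are then exactly those whose residues spell one of the $2^T$ tableaux given by the first $T$ bits of $V$. By (b) and the Chinese remainder theorem, each tableau is spelled by the same positive number of $x\in[0,N')$. So (d) says that the machine accepts within $T-1$ steps with probability greater than $1/2$. This implies $w\in\mathcal L$.

For the converse take $T=T_0$ and $N'=\mathrm{lcm}(1,\dots,M)$. There are at least $M/\log_2M\ge\sqrt M\ge2T^2$ primes up to $M$, hence at least $T^2$ primes in $[T,M]$. Map them onto the positions. The Chinese remainder theorem provides $h_1,h_2$ describing this map, and $y$ describing a successful $U$. ⊣

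### 4.3 Quantifier-free matrices with arrays

**Lemma 8.** *For $M=2^m-1$, one can construct, in time polynomial in $m$ and $|w|$, a flat formula with quantifier-free matrices that is satisfiable if and only if $\mathcal S_M(w)$ is solvable.*

*Proof.* The relation $0\le c\le M\wedge z=cy$ has an existential definition of polynomial size. It requires $c_0=z_0=0$, $c_m=c$, $z_m=z$, and for each $i<m$,
$$(c_{i+1}=2c_i\wedge z_{i+1}=2z_i)\vee(c_{i+1}=2c_i+1\wedge z_{i+1}=2z_i+y).$$
Consequently the following total functions have existentially definable graphs of polynomial size:

- $u\bmod c$, set to $0$ when $c\notin[1,M]$;
- product, quotient and remainder by $2^i$, for each $i\le4m$;
- the characteristic function of the primes up to $M$, using one variable for each input bit and each gate of a primality circuit [3].

An existential formula that uses these functions can thus be rewritten as an existential arithmetic formula, by naming their values.

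Arrays express lower bounds on the size of existentially defined sets. For quantifier-free $\gamma$, at least $z$ indices satisfy $\exists\mathbf u\,\gamma(x,\mathbf u)$ if and only if some arrays $\mathbf a$ satisfy
$$\sharp\{x\mid\gamma(x,\mathbf a(x))\}\ge z .$$
It suffices to express (b)–(d) by such lower bounds, using fresh arrays for each one. Put $J=2^{4m}$, and impose (a) and $N=JN'$.

Conditions (b) and (c) say that all $N$ indices satisfy an existential formula. We decode $c$, or the pair $(t,j)$, from the base-$2^m$ digits of the index. All cases occur because $N\ge J$.

For (d), let $n_A$ and $n_R$ be the two counts. We express $n_R\le z<n_A$ for a fresh variable $z$. The first inequality says that at least $N'-z$ indices satisfy the existential condition $x<N'\wedge\neg\mathrm{Rej}(x)$.

For the second, code the tuples $(c_1,\dots,c_4)$ by numbers $i\in[0,J)$, so that $\mathrm{Acc}(x)$ becomes $\forall i\in[0,J)\ A(x,i)$. Every index is uniquely of the form $Jx+i$ with $x\in[0,N')$ and $i\in[0,J)$. Call it a *first failure* if $A(x,i)$ is false and $A(x,i')$ is true for all $i'\in[0,i)$.

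There are exactly $N'-n_A$ first failures, and not being a first failure is an existential condition. So $n_A>z$ says that at least $N-N'+z+1$ indices satisfy that condition. ⊣

For $\mathcal L\in\mathcal C_1$, a polynomial $m$ suffices in Lemma 7. This proves hardness in (ii).

### 4.4 Nested counting

Call a constraint formula $\mathrm{Mul}(c,y,z)$ an *$M$-multiplier* if, for each value of $N$, it defines the relation
$$0\le c\le M\ \wedge\ 0\le y\le R(N)\ \wedge\ z=cy,$$
where $R(N)\le N$ and $R(N)\to\infty$ as $N\to\infty$. We allow $R(N)=-1$, in which case the relation is empty.

**Lemma 9.** *Let $M\ge1$ and $L=\mathrm{lcm}(1,\dots,M)$. From an $M$-multiplier of counting depth $d$ one can construct an $L$-multiplier of counting depth $d+1$, longer by at most a constant factor.*

*Proof.* Write $R=R(N)$. The formula
$$D(v):=\mathrm{Mul}(1,v,v)\wedge\forall c\,\big(c\ge1\wedge\mathrm{Mul}(c,0,0)\to\exists q\,\mathrm{Mul}(c,q,v)\big)$$
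defines the multiples of $L$ in $[0,R]$. Let $\mathrm{Mul}'(c,y,z)$ be
$$\begin{aligned}
&\exists\ell\,(\ell>0\wedge D(\ell))\ \wedge\ c\ge0\ \wedge\ \forall\ell\,(\ell>0\wedge D(\ell)\to c\le\ell)\ \wedge\\
&\exists Y\,\Big(D(Y)\ \wedge\ y=\sharp\{x\mid x<Y\wedge D(x)\}\ \wedge\\
&\qquad\quad z=\sharp\{x\mid x<Y\wedge\exists v\,(D(v)\wedge v\le x<v+c)\}\Big).
\end{aligned}$$
If $R<L$, the first line is false. Otherwise it says that $0\le c\le L$.

Since $Y\le R\le N$, both counts range over all of $[0,Y)$. The first equation says that $Y=Ly$. The second counts the $x\in[0,Ly)$ with $x\bmod L<c$, so it says that $z=cy$. Hence $\mathrm{Mul}'$ is an $L$-multiplier, with $R'=\lfloor R/L\rfloor$ when $R\ge L$ and $R'=-1$ otherwise. ⊣

**Lemma 10.** *For $m\ge2$ and $d\ge0$, one can construct in time $2^{O(d)}m^{O(1)}$ an $M$-multiplier of counting depth $d$ with $M\ge\exp_{d+2}(m)$.*

*Proof.* For $d=0$ we use the construction of Fischer and Rabin [9]. Let $\nu_0(c,y,z)$ define $z=cy$ for $c\in\{0,1,2\}$. Let $\nu_{i+1}(c,y,z)$ say that there are $c_1,c_2,c_3,e,z_1,z_2,z_3$ with $c=e+c_3$, $z=z_1+z_3$ and
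$$\nu_i(c_1,c_2,e)\wedge\nu_i(c_2,y,z_2)\wedge\nu_i(c_1,z_2,z_1)\wedge\nu_i(c_3,y,z_3).$$
This conjunction can be written with a single occurrence of $\nu_i$, by quantifying universally over a triple equal to one of the four listed. So $\nu_m$ has polynomial length.

If $\nu_i$ defines multiplication for exactly the $c\in[0,M_i]$, then $\nu_{i+1}$ does so for exactly the numbers $c_1c_2+c_3$ with $c_1,c_2,c_3\in[0,M_i]$. These fill the interval $[0,M_i^2+M_i]$. Hence $M_m\ge2^{2^m}$, and $\nu_m\wedge0\le y\le N$ is the required multiplier.

For larger $d$, apply Lemma 9 and inequality (4), $d$ times. ⊣

**Theorem 3.** *The lower bounds of Theorem 1 hold.*

*Proof.* Only (iii)–(v) remain. Given an $M$-multiplier of counting depth $d$, we translate $\mathcal S_M(w)$ as follows.

Add the conjunct $\mathrm{Mul}(1,N',N')$. It ensures $N'\le R(N)\le N$, and for any given $N'>0$ it holds once $N$ is large. Express $0\le c\le M$ by $\mathrm{Mul}(c,0,0)$. For $0\le u\le N'$ and $1\le c\le M$, express $u\bmod c=r$ by
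$$0\le r<c\ \wedge\ \exists q\,\mathrm{Mul}(c,q,u-r).$$
Condition (b) forces $M\le N'$, so this formula also lets us define primality on $[0,M]$.

Conditions (a)–(c), $\mathrm{Acc}$ and $\mathrm{Rej}$ thus become constraint formulae of counting depth at most $d$. Condition (d) becomes
$$\sharp\{x\mid x<N'\wedge\mathrm{Acc}(x)\}>\sharp\{x\mid x<N'\wedge\mathrm{Rej}(x)\}.$$
The resulting formula has no arrays and is flat when $d=0$. Naming the two counts makes it $d$-E-flat. It is satisfiable exactly when $\mathcal S_M(w)$ is solvable.

For $\mathcal L\in\mathcal C_{d+2}$, take a polynomial $m$ in Lemma 10. By Lemma 7 this gives a polynomial-time reduction. For $\mathcal L$ in Tower, take $m=2$ and $d=e(|w|)+O(1)$, which gives an elementary reduction. ⊣

Theorems 2 and 3 together prove Theorem 1.

**Corollary.** *Presburger arithmetic with the unary counting quantifier $\exists^{=z}x$, where $z$ is a variable, is Tower-complete. In particular, it is not elementary.*

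*Proof.* The atom $z=\sharp\{x\mid\phi\}$ is equivalent to $\exists^{=z}x\,(0\le x<N\wedge\phi)$, so hardness follows from the array-free instances of (v). The elimination procedure of [7] runs in time bounded by a tower of exponentials of linear height, which gives membership. ⊣

## 5 Conclusions, related and further work

Theorem 1 replaces the decidability result of [1] by a completeness result, and extends it to every counting depth. It also shows that the distinction between flat and simple flat formulae is unavoidable. Even with quantifier-free matrices, flat satisfiability is NEXP-hard, so no polynomial-time translation can reduce it to the simple fragment, or to any problem in NP.

The restriction to array-free nesting in Definition 1 cannot simply be dropped. For $u,v\ge0$, the formula
$$\sharp\{x\mid x<u\wedge\sharp\{x'\mid a(x')=x\}=v\}=u\ \wedge\ \sharp\{x\mid0\le a(x)<u\}=z$$
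forces $z=uv$. When $z=uv$, it has a model for every large $N$. So Hilbert's tenth problem reduces to satisfiability of conjunctions of such formulae and linear constraints.

The closest work on arrays is [1, 2], from which we take the replacement of array values by the truth patterns available at each index. Raya and Kunčak [19] prove an NP bound for cardinality constraints on componentwise defined index sets, over any element theory in NP. As in the simple fragment, the defining formulae there cannot compare an index with the value stored at it.

On the arithmetic side, Berman [6] determined the complexity of Presburger arithmetic, and Haase [11] that of its bounded-alternation fragments. Our encoding by residues and the existential definition of bounded multiplication follow [9, 11]. Threshold and modulo counting quantifiers admit elementary procedures [7, 13]. For the general counting quantifier, the authors of [7] trace the blow-up of their procedure to densities that may take many values and produce a large least common multiple in the next round. Lemma 9 shows that this does happen and that no procedure can avoid the cost.

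Lemma 6 applies methods from learning theory: the halving algorithm [15], boosting by majority [10], and the minimax approach to sample compression [17]. Least selections play the role of a partial concept class [4] with a consistency oracle, as in [8].

Our algorithms are designed for the classification and have not been implemented. Case (i) suggests trying model counters on the non-simple formulae that arise in verification.

## References

1. F. Alberti, S. Ghilardi, E. Pagani. Counting constraints in flat array fragments. IJCAR 2016. arXiv:1602.00458.
2. F. Alberti, S. Ghilardi, E. Pagani. Cardinality constraints for arrays (decidability results and applications). *Formal Methods Syst. Des.* 51, 2017.
3. M. Agrawal, N. Kayal, N. Saxena. PRIMES is in P. *Ann. of Math.* 160, 2004.
4. N. Alon, S. Hanneke, R. Holzman, S. Moran. A theory of PAC learnability of partial concept classes. FOCS 2021.
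5. H. Apelt. Axiomatische Untersuchungen über einige mit der Presburgerschen Arithmetik verwandte Systeme. *Z. Math. Logik Grundlagen Math.* 12, 1966.
6. L. Berman. The complexity of logical theories. *Theoret. Comput. Sci.* 11, 1980.
7. D. Chistikov, C. Haase, A. Mansutti. Presburger arithmetic with threshold counting quantifiers is easy. arXiv:2103.05087. See also: Quantifier elimination for counting extensions of Presburger arithmetic, FoSSaCS 2022.
8. C. Daskalakis, N. Golowich. Is efficient PAC learning possible with an oracle that responds 'yes' or 'no'? arXiv:2406.11667.
9. M. Fischer, M. Rabin. Super-exponential complexity of Presburger arithmetic. *SIAM-AMS Proc.* 7, 1974.
10. Y. Freund. Boosting a weak learning algorithm by majority. *Inform. and Comput.* 121, 1995.
11. C. Haase. Subclasses of Presburger arithmetic and the weak EXP hierarchy. CSL-LICS 2014.
12. C. Haase, S. N. Krishna, K. Madnani, O. S. Mishra, G. Zetzsche. An efficient quantifier elimination procedure for Presburger arithmetic. ICALP 2024.
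13. P. Habermehl, D. Kuske. On Presburger arithmetic extended with non-unary counting quantifiers. *Log. Methods Comput. Sci.* 19(3), 2023.
14. V. Kunčak, M. Rinard. Towards efficient satisfiability checking for Boolean algebra with Presburger arithmetic. CADE 2007.
15. N. Littlestone. Learning quickly when irrelevant attributes abound. *Machine Learning* 2, 1988.
16. M. Littman, J. Goldsmith, M. Mundhenk. The computational complexity of probabilistic planning. *J. Artif. Intell. Res.* 9, 1998.
17. S. Moran, A. Yehudayoff. Sample compression schemes for VC classes. *J. ACM* 63, 2016.
18. M. Nair. On Chebyshev-type inequalities for primes. *Amer. Math. Monthly* 89, 1982.
19. R. Raya, V. Kunčak. NP satisfiability for arrays as powers. VMCAI 2022.
20. S. Schmitz. Complexity hierarchies beyond Elementary. *ACM Trans. Comput. Theory* 8, 2016.
21. A. Schrijver. *Theory of Linear and Integer Programming.* Wiley, 1986.
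22. N. Schweikardt. Arithmetic, first-order logic, and counting quantifiers. *ACM Trans. Comput. Log.* 6, 2005.
23. L. Stockmeyer. On approximation algorithms for #P. *SIAM J. Comput.* 14, 1985.
24. S. Toda. PP is as hard as the polynomial-time hierarchy. *SIAM J. Comput.* 20, 1991.
25. J. Torán. Complexity classes defined by counting quantifiers. *J. ACM* 38, 1991.
26. L. Valiant, V. Vazirani. NP is as easy as detecting unique solutions. *Theoret. Comput. Sci.* 47, 1986.

## Appendix: Ingredient lemmas

The ideas in this appendix are known. Lemma 1 is the block elimination of [12], Lemma 2 is the elimination of counting from [7, 22], and Lemma 4 is Toda's argument [24]. We give proofs because we need the bounds in the stated form.

*Proof of Lemma 1.* Add the coordinates $u_1,\dots,u_s$ to $F$, so that $|F|\le2\mu$. Fix $\mathbf y$ and a witness $\mathbf u^*$. The fibre over $\mathbf y$ of the cell of $(\mathbf u^*,\mathbf y)$ is $\Pi\cap(\mathbf u^*+P\mathbb Z^s)$ for a polyhedron $\Pi$, and it consists of witnesses.

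Every coordinate is bounded on at least one side in $\Pi$, so $\Pi$ has a vertex $\mathbf u^0$. There are therefore $f_1,\dots,f_s\in F$, with linearly independent $\mathbf u$-parts, such that $|f_i(\mathbf u^0,\mathbf y)|\le B+1$.

The subdeterminants of the coefficient matrix of $\Pi$ are at most $\Delta=(s2^\mu)^s$. By the proximity theorem [21, Theorem 17.2], if a polyhedron with this matrix contains an integer point, then each of its points is within distance $s\Delta$ of one of its integer points. Applying this to $(\Pi-\mathbf u^*)/P$ gives a witness $\mathbf u$ with $\|\mathbf u-\mathbf u^0\|\le Ps\Delta$.

Write $(f_1,\dots,f_s)=A\mathbf u+C\mathbf y$. This witness has the form
$$\mathbf u=A^{-1}(\mathbf g-C\mathbf y),\qquad\mathbf g\in\mathbb Z^s,\quad\|\mathbf g\|\le B+1+s^22^\mu P\Delta\le2^{\mu^{O(1)}}.$$
Cramer's rule gives the bound on its norm.

So $\exists\mathbf u\,R$ is the disjunction, over all such $(f_1,\dots,f_s)$ and $\mathbf g$, of the statement that $A^{-1}(\mathbf g-C\mathbf y)$ is integral and is a witness. Put $\delta=|\det A|$. The integrality of this point and its residues modulo $P$ depend only on $\mathbf y$ modulo $\delta P$. For $f\in F$ we have
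$$\delta\,f\big(A^{-1}(\mathbf g-C\mathbf y),\mathbf y\big)=f'(\mathbf y)+e,$$
where the form $f'$ does not depend on $\mathbf g$. The constant $e$ and the coefficients of $f'$ are integers bounded by $2^{\mu^{O(1)}}$.

The new frame consists of these at most $(2\mu)^{s+1}$ forms $f'$, a bound exceeding every $\delta(B+1)+|e|$, and the period $P\prod\delta$. The product has at most $(2\mu)^s$ factors, so the size is $\mu^{O(s)}$. ⊣

*Proof of Lemma 2.* Let $Q$ be $P$ times the product of the absolute values of the nonzero coefficients of $x$ in $F$. The condition $(x,\mathbf y)\in E\wedge0\le x<N$ consists of conditions on $\mathbf y$ alone, a congruence $x\equiv_Pr$ with $0\le r<P$, and inequalities involving $x$.

After the substitution $x=Pw+r$, each of these inequalities reads
$$w\le\lfloor t(\mathbf y)/Q\rfloor\quad\text{or}\quad w\ge\lceil t(\mathbf y)/Q\rceil,$$
where $t$ is integer affine with coefficients bounded by $2^{\mu^{O(1)}}$. Both kinds occur. Once $\mathbf y$ is fixed modulo $Q$, rounding just changes the constant of $t$ by less than $Q$.

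The value $n_E$ is $0$ if the conditions on $\mathbf y$ fail. Otherwise it is
$$\max(0,\ 1+\text{least upper bound on }w-\text{greatest lower bound on }w).$$
Apart from residues modulo $Q$, all these case distinctions are sign conditions on integer affine functions with coefficients at most some $H=2^{\mu^{O(1)}}$. Let $\mathcal G$ consist of all forms with coefficients at most $H$, the bound $H$ and the period $Q$. This proves (a).

On each cell of $\mathcal G$, the relation $z=\sharp\{x\mid R\}$ is the linear equation $Qz=\sum_{E\subseteq R}Q\,n_E(\mathbf y)$. Its coefficients are at most some $H'=2^{\mu^{O(1)}}$, and we take $H'\ge H$. For (b), use all forms on $(z,\mathbf y)$ with coefficients at most $H'$, the bound $H'$ and the period $Q$. There are at most $(2H'+1)^{\mu+1}$ such forms. ⊣

*Proof of Lemma 3.* (a) We build frames for all subformulae, from the inside out. Arithmetic atoms have frames of size $O(n)$, and Boolean connectives add sizes.

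At level $0$, Lemma 1 gives boundedly many rounds $\mu\mapsto(n\mu)^{O(1)}$. At level $1$, it gives boundedly many rounds $\mu\mapsto(n\mu)^{O(n)}$. With unrestricted quantifiers, eliminating one variable at a time takes $\mu$ to at most $(n\mu)^{2^{O(n)}}$.

An atom with counting terms is treated by naming its outermost counting terms, applying Lemma 2(b), and projecting the names away. So the sizes $\mu_d$ at counting depth $d$ satisfy
$$\mu_0\le\exp_2(O(n)),\qquad\mu_{d+1}\le\big(n\,2^{\mu_d^{O(1)}}\big)^{2^{O(n)}} .$$
For $j\ge2$ and positive integers $a,c$, we have $\exp_j(a)^c\le\exp_j(a+c)$. Induction then gives $\mu_d\le\exp_{d+2}(O(n+d))$, with an absolute constant.

(b) First consider a subformula $\chi$, all of whose subformulae have frames of size $\nu\ge n$. We claim that $\chi$ and $\sharp\{x\mid\chi\}$ can be evaluated on $\lambda$-bit arguments in deterministic time $2^{n\nu^{O(1)}}\lambda^{O(1)}$.

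When the variables other than $x$ are fixed, each of the $2^{O(\nu^2)}$ cells meets the $x$-axis in an arithmetic progression, possibly empty or infinite, on which $\chi$ is constant. If the progression is nonempty, we can compute in polynomial time a representative with $\lambda+\nu^{O(1)}$ bits, and the number of its elements in $[0,N)$. So both $\exists x\,\chi$ and $\sharp\{x\mid\chi\}$ are found by evaluating $\chi$ at one point per cell. The recursion has depth at most $n$, which proves the claim.

At counting depth $d\ge1$, apply the claim with $\nu=\mu_{d-1}$. The outermost counting terms of $\psi$ can then be evaluated in deterministic time $\exp_{d+2}(n^{O(1)})$. Thus at every level $k$, the atoms of $\psi$ that lie outside all counting terms have circuits constructible in time $\exp_k(n^{O(1)})$.

By Lemma 1, each remaining quantifier block can be restricted to numbers with $\mu^{O(1)}$ more bits than its free variables, where $\mu$ is the bound from (a). Passing to prenex form, and merging blocks that occur in parallel, gives a quantified circuit whose number of blocks exceeds the block depth by at most one. ⊣

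*Proof of Lemma 4.* After adding dummy variables and possibly one block, the quantified circuit is $\psi_0(x)$, where $\psi_q$ is quantifier-free and
$$\psi_{i-1}(x,w_1,\dots,w_{i-1})=\neg\exists w_i\in\{0,1\}^m\ \psi_i(x,w_1,\dots,w_i).$$
The string $x$ has at most $m$ bits.

By [26], $m^{O(1)}$ uniform random bits describe a polynomial-time testable set $H\subseteq\{0,1\}^m$ that meets any given nonempty set in exactly one point with probability $\Omega(1/m)$. Let a seed $\rho$ describe $t$ independent such sets $H_1,\dots,H_t$.

Call $\rho$ *good* if every nonempty set of the form $\{w_i\mid\psi_i(x,w_1,\dots,w_i)\}$ is met in exactly one point by some $H_j$. There are at most $q2^{qm}$ such sets. So for a suitable $t=m^{O(1)}$, the seed is good with probability at least $1-2^{-m-2}$.

Let $f_q$ be the truth value of $\psi_q$, and put
$$f_{i-1}=\prod_{j=1}^t\Big(1+\sum_{w_i\in H_j}f_i\Big).$$
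For good $\rho$, downward induction shows that $f_i$ is odd exactly when $\psi_i$ holds. Sums and products are realized by nondeterministic branching and by sequential composition. Hence $f_0(x,\rho)$ is the number of accepting paths of a machine running in time $m^{O(q+1)}$.

Let $\ell=m+|\rho|+1$. The polynomial $3y^4+4y^3$ maps the classes $0$ and $-1$ modulo any $b$ to the classes $0$ and $-1$ modulo $b^2$. Apply it $\lceil\log_2\ell\rceil$ times to $f_0$. This multiplies the running time by $O(\ell^2)$, and gives a path-counting function $G$ that is $-1$ modulo $2^\ell$ when $f_0$ is odd and $0$ modulo $2^\ell$ otherwise.

One oracle call computes $\sum_{x,\rho}G(x,\rho)$. This determines the number $Z<2^\ell$ of pairs $(x,\rho)$ for which $f_0$ is odd. Finally, $Z/2^{|\rho|}$ differs from the desired count by at most $2^m\cdot2^{-m-2}=1/4$, so rounding gives the count exactly. ⊣
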